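\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title[Weyl groups of fine gradings on $\e_6$]{Weyl groups of the fine gradings on $\e_6$, computed from their types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

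\begin{abstract}
The Weyl groups of the fine gradings on $\e_6$ with infinite universal group were computed by Aranda, Draper and Guido. We give a short proof of their theorem that uses no model of $\e_6$, and we correct one of the six groups by a factor of two.
\end{abstract}

\maketitle

\noindent\textbf{MSC2020 Subject Classification:} 17B25, 17B40, 17B70.

\section{Introduction}

The classical Weyl group is the normalizer of a maximal torus modulo its centralizer. The same quotient can be formed for any maximal diagonalizable group of automorphisms of a simple Lie algebra. Such groups correspond to fine gradings, and the quotient is called the Weyl group of the grading. The idea goes back to Patera and Zassenhaus \cite{PZ}.

Elduque and Kochetov computed these groups for matrix algebras, the octonions and the Albert algebra \cite{EK1}, and for classical Lie algebras \cite{EK2}. Draper and Viruel classified the fine gradings on $\e_6$ \cite{DV}. Apart from the Cartan grading, six of them have infinite universal group, and their Weyl groups are the subject of the main theorem of Aranda, Draper and Guido \cite{ADG}. That proof builds automorphisms in five models of $\e_6$, imports Weyl groups from \cite{EK1,EK2}, and excludes further symmetries by finding the conjugacy classes of many automorphisms. For compact groups of type E, Yu \cite{Y1} describes the corresponding Weyl groups case by case, using explicit centralizers and Levi subgroups.

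Our proof takes only three data from each grading: its universal group, its type, and whether it is inner. In five of the six cases, the components indexed by a subgroup $\gen t$ of prime order add up to a Cartan subalgebra. The stabilizer of $t$ is then read off from a centralizer in the ordinary Weyl group of $\e_6$ (Lemma~\ref{le:key}). The first half of the same lemma handles the sixth case. We need no model of $\e_6$, no Weyl group of another non-Cartan grading, and no list of conjugacy classes in $\Aut(\e_6)$.

One item of the theorem has to be corrected. For the inner $\Z_2^3\times\Z^2$-grading, the statement in \cite{ADG} (we always refer to the arXiv version of August 2013) contains the dihedral group $D_3$. With the definition of Weyl group used there and here, it should be $D_6$, as it is in Yu's computation for the compact group \cite[Section~2]{Y1}. We prove the corrected statement, and we show that the version with $D_3$ is the subgroup induced by inner automorphisms. The other five items are proved as stated.

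Several of our tools are known, although we prove them here. For Lemma~\ref{le:basic}, see \cite{DM,E,Y2}. The transvections in Lemma~\ref{le:key}(a), and the formula that counts them, come from the work of Han and Vogan on finite maximal abelian subgroups of compact groups \cite{HV}. Yu extended them to subgroups of positive dimension \cite{Y2}. Groups of the form $\T^\sigma\gen q$, and the observation \eqref{eq:conj}, are used in \cite{DM,DV} to classify gradings. Lemma~\ref{le:key}(b) adapts the classical description of the Weyl group of a disconnected group \cite{dS}, in which $\sigma$ is a diagram symmetry. The case $\sigma=-1$ belongs to the theory of pure gradings, for which see \cite{DEK}. Our contribution is to show that these tools reduce the whole theorem to the table of types.

Section~2 fixes notation and lists the standard facts that we quote. Section~3 contains the two lemmas, and Section~4 recalls the six gradings. Their Weyl groups are computed in Section~5 and collected in Theorem~\ref{th:main}.

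\section{Background on gradings and their Weyl groups}

Let $\F$ be algebraically closed of characteristic zero and let $L=\e_6$, identified with the Lie algebra of $\Aut(L)$. The inner automorphisms form the identity component of $\Aut(L)$, which has index two.

A fine grading $\Gamma\colon L=\bigoplus_{g\in G}L_g$ is the weight decomposition of $L$ under a maximal abelian diagonalizable subgroup $Q\le\Aut(L)$, called a \emph{MAD-group}. Its \emph{universal group} $G$ is the character group of $Q$, written additively. We call $\Gamma$ \emph{inner} if $Q$ consists of inner automorphisms, and \emph{outer} otherwise. Put
\[
d(g)=\dim L_g .
\]
The Killing form gives $d(-g)=d(g)$. The \emph{type} of $\Gamma$ is $(h_1,h_2,\dots)$, where $h_i$ is the number of $g$ with $d(g)=i$.

The \emph{Weyl group} of $\Gamma$ is
\[
\W=\W(\Gamma)=\Norm(Q)/\Cent(Q),
\]
with normalizer and centralizer taken in $\Aut(L)$. It is a finite subgroup of $\Aut(G)$ that preserves $d$.

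Let $T$ be the torsion subgroup of $G$ and let $r=\dim Q$. Then $G/T\cong\Z^r$ is the character group of the identity component $Q^\circ$. Once a splitting $G=T\oplus\Lambda$ is chosen, the automorphisms of $G$ are the block matrices
\begin{equation}\label{eq:blocks}
\begin{pmatrix}A&C\\0&B\end{pmatrix},\qquad A\in\Aut(T),\quad B\in\GL(\Lambda),\quad C\in\Hom(\Lambda,T).
\end{equation}
If $t\in G$ has prime order $p$, a \emph{transvection with centre $t$} is an automorphism of $G$ that is trivial on $\gen t$ and on $G/\gen t$. These are the maps
\[
x\mapsto x+\lambda(x)\,t,\qquad\lambda\in\Hom(G/\gen t,\Z_p).
\]
We write $D_n$ for the dihedral group of order $2n$, and use sans serif letters for root systems.

We use the following standard facts. See \cite{OV} for (F1) and (F3), \cite{BM} for (F2), and \cite[Table~9]{C} for (F4).

\begin{itemize}
\item[(F1)] The centralizer of a diagonalizable subgroup of $\Aut(L)$ is reductive. Its Lie algebra is the subalgebra fixed by that subgroup.

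\item[(F2)] An automorphism of finite order of a nonzero semisimple Lie algebra fixes a nonzero vector.

\item[(F3)] A maximal torus $\T$ of $\Aut(L)$ is its own centralizer. If $\Phi$ is its root system and $W_0=W(\mathsf E_6)$, then $\T$ has character group $\Z\Phi$ and
\[
\Norm(\T)/\T=\Aut(\Phi)=W_0\times\{\pm1\}.
\]
The inner automorphisms correspond to $W_0$. The diagram symmetry of $\Phi$ lifts to an outer involution of $L$ with fixed subalgebra of type $\mathsf F_4$.

\item[(F4)] An element of order $2$ or $3$ of $W_0$ is determined up to conjugacy by its order and the dimension of its fixed space. We shall meet four classes:
\[
\begin{array}{l|cccc}
\text{class}&\mathsf A_1&2\mathsf A_1&4\mathsf A_1&2\mathsf A_2\\ \hline
\text{order}&2&2&2&3\\
\text{dimension of the fixed space}&5&4&2&2\\
\text{order of the centralizer in }W_0&1440&192&1152&108
\end{array}
\]
The class $k\mathsf A_1$ contains the products of reflections in $k$ orthogonal roots. The class $2\mathsf A_2$ contains the product of Coxeter elements of two summands of a subsystem $3\mathsf A_2\subset\Phi$.
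\end{itemize}

\section{Reflections and transvections}

Let $\Gamma$ be any fine grading on $L$. For $g\in G$, let $Z_g$ be the identity component of the centralizer of $\ker g\le Q$. By (F1), it is reductive and
\[
\Lie Z_g=\bigoplus_{x\in\gen g}L_x .
\]

\begin{lemma}\label{le:basic}
\leavevmode
\begin{itemize}
\item[(a)] $\Cent(Q)=Q$. Hence $L_0=\Lie Q$ and $d(0)=r$.
\item[(b)] If $g\notin T$ and $L_g\ne0$, then $d(g)=1$, and some inner automorphism in $\Norm(Q)$ acts on $G/T$ as a reflection.
\item[(c)] If $t\in T$, then $Z_t$ is a torus.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By maximality, $Q$ is closed and contains every semisimple element of $\Cent(Q)$. Semisimple elements are dense in the reductive group $\Cent(Q)^\circ$, so this group is $Q^\circ$. Thus every element of $\Cent(Q)$ has a positive power that is semisimple. In characteristic zero the element is then semisimple itself, and so lies in $Q$.

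(b) The multiples of $g$ have distinct restrictions to $Q^\circ$. By (a), $Q^\circ$ is therefore a maximal torus of $Z_g$ and $L_g$ is one of its root spaces. So $d(g)=1$. The reflection in this root is induced by an element of $Z_g$ that normalizes $Q^\circ$. This element centralizes $\ker g$, so it normalizes $Q=Q^\circ\ker g$.

(c) Since $Q^\circ\le\ker t$, the subalgebra $L_0$ is central in $\Lie Z_t$. A generator of the finite cyclic group $Q/\ker t$ therefore fixes no nonzero vector in the derived algebra of $\Lie Z_t$. By (F2), the derived algebra is zero.
\end{proof}

Now let $t\in G$ have order $p\in\{2,3\}$, with $L_t\ne0$. Put $K=\ker t$ and $\T=Z_t$, and choose $q\in Q\setminus K$, so that $Q=K\gen q$. Let $\sigma$ be the automorphism $s\mapsto qsq^{-1}$ of the torus $\T$, and write $\T^\sigma$ for its fixed points. Let $V_t$ be the image of $\T\cap\Norm(Q)$ in $\W$, and let $\W_t$ be the stabilizer of $t$ in $\W$.

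\begin{lemma}\label{le:key}
\leavevmode
\begin{itemize}
\item[(a)] The group $V_t$ consists of exactly $p^{d(t)}$ transvections with centre $t$.
\item[(b)] Suppose that $r+(p-1)d(t)=6$, so that $\T$ is a maximal torus. Then $\sigma\in\Aut(\Phi)$ has order $p$ and a fixed space of dimension $r$. It lies in $W_0$ if and only if $\Gamma$ is inner. Moreover
\[
\W_t/V_t\cong\Cent_{\Aut(\Phi)}(\sigma)/\gen\sigma .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The endomorphism $\delta(s)=s\,\sigma(s)^{-1}$ of $\T$ satisfies $sqs^{-1}=\delta(s)q$. Its image $S$ is a torus with Lie algebra $\bigoplus_{k=1}^{p-1}L_{kt}$. Hence $\T=Q^\circ S$, and so
\begin{equation}\label{eq:conj}
\text{every element of $\T q$ is conjugate under $\T$ to an element of $Q^\circ q$.}
\end{equation}
Since $\T$ centralizes $K$, Lemma~\ref{le:basic}(a) gives $\T^\sigma=\T\cap Q$. This group lies in $K$, because $\T$ acts trivially on $L_t\ne0$.

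(a) An element $s\in\T$ centralizes $K$ and sends $q$ to $\delta(s)q$. So it normalizes $Q$ exactly when $\delta(s)\in S^\sigma$, and $\delta$ induces an isomorphism $V_t\cong S^\sigma$. Such an $s$ acts trivially on $K$ and on $Q/K$, whose character groups are $G/\gen t$ and $\gen t$. It therefore induces a transvection with centre $t$.

The order of $S^\sigma$ is the absolute value of the determinant of $1-\sigma$ on the character lattice of $S$. We may compute this determinant on $\Lie S$. With $\zeta=t(q)$, a primitive $p$th root of unity, it equals
\[
\prod_{k=1}^{p-1}(1-\zeta^k)^{d(kt)}=p^{d(t)} .
\]

(b) By (F3) we have $K\le\T$, so $K=\T^\sigma$. The assertions on $\sigma$ follow, since $q$ acts on $L_{kt}$ by $\zeta^k$, and $\Gamma$ is inner exactly when $q$ is.

Let $N\le\Norm(Q)$ be the preimage of $\W_t$. An element $n\in N$ normalizes $K$, hence also $\T$, and $nqn^{-1}\in Kq\subset\T q$. This gives a homomorphism
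\[
N\longrightarrow\Cent_{\Aut(\Phi)}(\sigma).
\]
Its kernel is $\T\cap\Norm(Q)$, and it maps $Q$ onto $\gen\sigma$. As $\W_t=N/Q$, it remains to prove surjectivity.

Let the class of $n\in\Norm(\T)$ commute with $\sigma$. Then $n$ normalizes $\T^\sigma=K$, and $nqn^{-1}\in\T q$. By \eqref{eq:conj}, we can multiply $n$ by an element of $\T$ so that $nqn^{-1}\in Q^\circ q\subset Kq$. Then $n\in N$.
\end{proof}

In case (b), the proof also shows that $G/\gen t=\Z\Phi/(1-\sigma)\Z\Phi$, and that $\W_t$ acts on this group through the natural action of the centralizer of $\sigma$.

\section{The gradings}

By the classification in \cite{DV}, the fine gradings on $\e_6$ with infinite universal group are, up to equivalence, the Cartan grading and the six gradings below. We number them as in \cite{ADG}.
\[
\begin{array}{|c|c|c|c|c|}
\hline
&G&\text{Type}&&\text{MAD-group in \cite{DV}}\\ \hline
\Gamma_1&\Z_2^3\times\Z^2&(48,1,0,7)&\text{inner}&\mathcal Q_4\\
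\Gamma_2&\Z_2^4\times\Z&(57,0,7)&\text{outer}&\mathcal Q_8\\
\Gamma_3&\Z_2\times\Z^4&(72,1,0,1)&\text{outer}&\mathcal Q_6\\
\Gamma_4&\Z_3^2\times\Z^2&(60,9)&\text{inner}&\mathcal Q_2\\
\Gamma_5&\Z_2^5\times\Z&(73,0,0,0,1)&\text{outer}&\mathcal Q_{12}\\
\Gamma_6&\Z_2^3\times\Z^2&(60,7,0,1)&\text{outer}&\mathcal Q_{10}\\ \hline
\end{array}
\]
We use nothing else about them. In reading the table, recall from Lemma~\ref{le:basic} that $d(0)=r$ and that every component of dimension greater than one has its degree in $T$.

\section{Computation of the Weyl groups}

\subsection{The inner $\Z_2^3\times\Z^2$-grading}

\begin{prop}\label{pr:1}
We have
\[
\W(\Gamma_1)\cong\Mat_{3\times2}(\Z_2)\rtimes(\GL_3(\Z_2)\times D_6).
\]
The inner automorphisms induce the subgroup obtained by replacing $D_6$ with $D_3$.
\end{prop}

\begin{proof}
The type shows that $d(t)=4$ for all seven nonzero $t\in T$. There are only $2^4$ homomorphisms from $G/\gen t\cong\Z_2^2\times\Z^2$ to $\Z_2$, so $V_t$ contains every transvection with centre $t$. These include the elementary matrices that generate the group of all matrices \eqref{eq:blocks} with $B=1$. Hence
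\[
\W=\Mat_{3\times2}(\Z_2)\rtimes(\GL_3(\Z_2)\times\mathcal B)
\]
for some finite subgroup $\mathcal B\le\GL_2(\Z)$.

Lemma~\ref{le:key}(b) applies to any nonzero $t\in T$, with $\sigma$ in the class $4\mathsf A_1$. The orbit of $t$ has seven elements, so
\[
2^6\cdot168\cdot|\mathcal B|=|\W|=7\cdot2^4\cdot\frac{2\cdot1152}{2}.
\]
Thus $|\mathcal B|=12$. A finite subgroup of $\GL_2(\Z)$ is cyclic or dihedral and has no element of order $12$. Therefore $\mathcal B\cong D_6$.

The group $Q$ is inner, whereas $-1\in\Cent_{\Aut(\Phi)}(\sigma)$ lifts to an outer element of $\Norm(Q)$. So the inner automorphisms induce a subgroup of index two in $\W$. This subgroup contains all the $V_t$, so it is the preimage of a subgroup of order $6$ of $\mathcal B$. The latter contains a reflection by Lemma~\ref{le:basic}(b), and hence is $D_3$.
\end{proof}

\begin{rem}
The factor of two missing from \cite{ADG} can be seen directly. There $\Gamma_1$ is built by Tits' construction, from the $\Z_2^3$-grading on the octonions and the $\Z^2$-grading on the Jordan algebra $\Mat_3(\F)^+$ given by the matrix units. Transposition is an automorphism of this Jordan algebra and changes the sign of every degree. Its extension to $\e_6$ has $B=-1$. But $-1\notin D_3$, since $D_3$ has trivial centre.
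\end{rem}

\subsection{The $\Z_2^4\times\Z$-grading}

\begin{prop}\label{pr:2}
$\W(\Gamma_2)\cong\Z_2^4\rtimes(\GL_3(\Z_2)\times\Z_2)$.
\end{prop}

\begin{proof}
Let $\varepsilon\in T$ be the character of $Q$ with value $1$ on inner automorphisms and $-1$ on outer ones. It is nonzero and fixed by $\W$. The group $\W$ also preserves the set $X\subset T\setminus\{0\}$ of the seven elements with $d(t)=3$.

First, $\varepsilon\notin X$. Otherwise $Z_\varepsilon$ is a torus of dimension $4$, and $Z_\varepsilon\ker\varepsilon$ lies in a MAD-group of dimension at least $4$. By Section~4, this MAD-group is a maximal torus or is conjugate to that of $\Gamma_3$. In both cases its inner elements form a torus. So $\ker\varepsilon$ lies in a torus and fixes a Cartan subalgebra. This is impossible, since its fixed subalgebra $L_0\oplus L_\varepsilon$ has dimension $4$.

Let $t\in X$. There are only $2^3$ homomorphisms from $G/\gen{t,\varepsilon}\cong\Z_2^2\times\Z$ to $\Z_2$. So $V_t$ consists of all the transvections with centre $t$ that fix $\varepsilon$. In particular, each $x\in T\setminus\gen{t,\varepsilon}$ is sent to $x+t$ by some element of $V_t$. The set $X\setminus\{t,t+\varepsilon\}$ is therefore stable under adding $t$, and has even cardinality. As $|X|=7$, this forces $t+\varepsilon\notin X$. It follows that $H=X\cup\{0\}$ is a subgroup and that $T=H\oplus\gen\varepsilon$. In the notation of \eqref{eq:blocks},
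\begin{equation}\label{eq:bound}
\W\le\Hom(\Lambda,T)\rtimes(\GL(H)\times\{\pm1\}).
\end{equation}

We show that equality holds. The groups $V_t$ with $t\in X$ generate $\Hom(\Lambda,H)\rtimes\GL(H)$.

Consider the element of $Q=\Hom(G,\F^\times)$ that is trivial on $H\oplus\Lambda$ and has value $-1$ on $\varepsilon$. It is outer. By (F3) it cannot act trivially on $\bigoplus_{u\in T}L_u$, because this is the fixed subalgebra of the torus $Q^\circ$ and so contains a Cartan subalgebra. Thus $d(u)>0$ for some $u\in T\setminus H$.

A nontrivial transvection $x\mapsto x+\lambda(x)u$ in $V_u$ preserves $H$, so $\lambda$ vanishes on $H\oplus\gen u=T$. Hence this transvection is the element of $\Hom(\Lambda,T)$ that sends a generator of $\Lambda$ to $u$. So $\W$ contains $\Hom(\Lambda,T)\rtimes\GL(H)$. Finally, Lemma~\ref{le:basic}(b) gives an element with $B=-1$, and \eqref{eq:bound} is an equality.
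\end{proof}

\subsection{The other three outer gradings}

\begin{prop}\label{pr:356}
Let $\Gamma$ be $\Gamma_5$, $\Gamma_6$ or $\Gamma_3$, so that $r=1$, $2$ or $4$ respectively. Let $C_r$ be the centralizer in $W_0$ of an element of the class $r\mathsf A_1$. Then
\[
\W(\Gamma)\cong\Z_2^{6-r}\rtimes C_r ,
\]
and $C_1\cong S_6\times\Z_2$, $\;C_2\cong W(\mathsf D_3)\times W(\mathsf B_2)$, $\;C_4\cong W(\mathsf F_4)$.
\end{prop}

\begin{proof}
In each case exactly one $t\in G$ has $d(t)=6-r$, and this $t$ has order two. So $\W=\W_t$, and Lemma~\ref{le:key}(b) applies. Since $\Gamma$ is outer, $-\sigma$ belongs to $W_0$. Its fixed space has dimension $6-r$, so its class is $r\mathsf A_1$. Thus $\Cent_{\Aut(\Phi)}(\sigma)=C_r\times\gen\sigma$, and
\[
V_t\cong\Z_2^{6-r},\qquad\W/V_t\cong C_r .
\]
It remains to split this extension and to identify $C_r$.

For $r=1,2$, the group $G/\gen t$ is $\Z_2^4\times\Z$ or $\Z_2^2\times\Z^2$. It has $2^{6-r}$ homomorphisms to $\Z_2$, so $V_t$ contains every transvection with centre $t$. Hence $V_t$ permutes the complements of $\gen t$ in $G$ simply transitively. The stabilizer in $\W$ of one of them is a complement of $V_t$.

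A reflection $s_\alpha$ is centralized by $W(\mathsf A_5)\times\gen{s_\alpha}\cong S_6\times\Z_2$, where $\mathsf A_5$ is the subsystem orthogonal to $\alpha$. This group has order $1440$, so it is $C_1$.

The class $2\mathsf A_1$ contains $\diag(1,1,1,-1,-1)\in W(\mathsf D_5)\le W_0$. This element is centralized by the pairs of signed permutation matrices of sizes $3$ and $2$ with an even total number of minus signs. Since $W(\mathsf B_3)=W(\mathsf D_3)\times\{\pm1\}$, these pairs form a group isomorphic to $W(\mathsf D_3)\times W(\mathsf B_2)$. It has order $192$, so it is $C_2$.

Let $r=4$. The negative of the diagram symmetry is also in the class $4\mathsf A_1$, so $\sigma$ is the diagram symmetry for a suitable base of $\Phi$. Let $\vartheta\in\T q$ be its lift given by (F3). By \eqref{eq:conj} we may assume $\vartheta\in Q$, so that $Q=Q^\circ\gen\vartheta$. The group $\Cent(\vartheta)^\circ$ has type $\mathsf F_4$ and maximal torus $Q^\circ$. The normalizer of $Q^\circ$ in this group induces a subgroup $W(\mathsf F_4)\le\W$. This subgroup acts faithfully on $Q^\circ$, so it meets $V_t$ trivially. Its order is $1152=|C_4|$, so it is a complement of $V_t$.
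\end{proof}

\subsection{The $\Z_3^2\times\Z^2$-grading}

\begin{prop}\label{pr:4}
$\W(\Gamma_4)\cong\Z_3^2\rtimes(\GL_2(\Z_3)\times D_6)$.
\end{prop}

\begin{proof}
The type shows that $d(t)=2$ for all $t\in T$. Fix a nonzero $t\in T$. Lemma~\ref{le:key}(b) applies with $\sigma$ in the class $2\mathsf A_2$, so
\[
|\W_t|=3^2\cdot\frac{2\cdot108}{3}=648 .
\]

By (F4), the roots in the fixed plane of $\sigma$ form a subsystem $\Psi$ of type $\mathsf A_2$. Restriction of characters from $\T$ to $Q^\circ$ identifies $G/T$ with the orthogonal projection of $\Z\Phi$ onto this plane. So $G/T$ lies between the root lattice and the weight lattice of $\Psi$. The group $\W$ acts on it by isometries, since it preserves the Killing form on $L_0$.

All roots of $\Phi$ have the same length, so those outside $\Psi$ have strictly shorter projections. The six root spaces of $\Psi$ are therefore whole weight spaces of $Q^\circ$, and hence components of $\Gamma_4$. The set $Y\subset G$ of their degrees is $\W$-invariant, because among the degrees of nonzero components these have the longest images in $G/T$. The brackets between these root spaces give $Y=\{\pm a,\pm b,\pm(a+b)\}$. Thus $R=\gen{a,b}$ maps isomorphically onto $\Z\Psi$, and $|G/R|\le9\cdot3$.

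For any nonzero $u\in T$, the group $V_u$ acts trivially on $G/T$, so it fixes $Y$ pointwise. Hence $G/(R+\gen u)$, which has order at most $9$, has at least $9$ homomorphisms to $\Z_3$. So this quotient is $\Z_3^2$, and $V_u$ consists of all the transvections with centre $u$ that fix $R$ pointwise. Applying this to two independent elements $u$, we get $G/R\cong\Z_3^3$.

Let $\Lambda/R$ be a complement of the image of $T$ in $G/R$. Then $G=T\oplus\Lambda$, and $\Lambda$ is the weight lattice of the root system $Y$. A matrix \eqref{eq:blocks} preserves $Y$ exactly when $C(R)=0$ and $B\in\Aut(\mathsf A_2)=D_6$. Therefore
\[
\W\le\Hom(\Lambda/R,T)\rtimes(\GL(T)\times D_6),
\]
a group of order $9\cdot48\cdot12=5184$. On the other hand, the groups $V_u$ together induce $\SL(T)$ on $T$, so the orbit of $t$ has eight elements. Hence $|\W|=8\cdot648=5184$, and equality holds.
\end{proof}

Recall that $S_6\cong\Sp_4(\Z_2)$, and that
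\[
W(\mathsf B_2)\cong\Z_2^2\rtimes\Z_2,\qquad W(\mathsf D_3)\cong\Z_2^2\rtimes S_3,\qquad W(\mathsf F_4)\cong(\Z_2^3\rtimes S_4)\rtimes S_3 .
\]
The four propositions now give the main theorem of \cite{ADG}, with its first item corrected.

\begin{theo}\label{th:main}
Over an algebraically closed field of characteristic zero, every fine grading on $\e_6$ with infinite universal group, other than the Cartan grading, is equivalent to one of $\Gamma_1,\dots,\Gamma_6$. Their Weyl groups are:
\begin{itemize}
\item[(i)] $\W(\Gamma_1)\cong\Mat_{3\times2}(\Z_2)\rtimes(\GL_3(\Z_2)\times D_6)$, in which the inner automorphisms induce the subgroup $\Mat_{3\times2}(\Z_2)\rtimes(\GL_3(\Z_2)\times D_3)$;
\item[(ii)] $\W(\Gamma_2)\cong\Z_2^4\rtimes(\GL_3(\Z_2)\times\Z_2)$;
\item[(iii)] $\W(\Gamma_3)\cong\Z_2^2\rtimes((\Z_2^3\rtimes S_4)\rtimes S_3)$;
\item[(iv)] $\W(\Gamma_4)\cong\Z_3^2\rtimes(\GL_2(\Z_3)\times D_6)$;
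\item[(v)] $\W(\Gamma_5)\cong\Z_2^5\rtimes(\Sp_4(\Z_2)\times\Z_2)$;
\item[(vi)] $\W(\Gamma_6)\cong\Z_2^4\rtimes((\Z_2^2\rtimes S_3)\times(\Z_2^2\rtimes\Z_2))$.
\end{itemize}
\end{theo}

\end{document}
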